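\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{hyperref}

\let\eps\varepsilon
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\pop}{pop}
\newcommand*{\MMS}{\mathrm{MMS}}
\newcommand*{\APS}{\mathrm{APS}}
\newcommand*{\Bcal}{\mathcal{B}}
\newcommand*{\Scal}{\mathcal{S}}
\newcommand*{\EFXZ}{EFX$_0$}
\newcommand*{\ceil}[1]{\lceil #1 \rceil}
\newcommand*{\floor}[1]{\lfloor #1 \rfloor}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}

\title{EFX and Ordinal Maximin Shares\\Are Asymptotically Compatible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fairness notions for indivisible goods fall into two families. Envy-based notions, such as EF1 and EFX, compare an agent's bundle with the other bundles. Share-based notions, such as the maximin share (MMS), compare it with a personal benchmark. Neither kind of guarantee implies the other, so it is natural to ask how much of an agent's share must be given up to keep envy under control.

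We show that, on the ordinal scale, the asymptotic loss is zero. For $n$ agents with arbitrary additive valuations, there is a partial EFX allocation that gives every agent her 1-out-of-$d$ maximin share, where $d=n+o(n)$. It even gives her the AnyPrice share for entitlement $1/d$. The same shares can be given by a complete EF1 allocation, or by an EFX allocation that leaves fewer than $n$ goods unallocated. The leading term of $d$ is optimal. Earlier simultaneous guarantees had $d/n$ bounded away from 1, even when all agents rank the goods in the same order.

The proof combines stable matchings with a fixed-point argument. It reduces the problem, for all monotone valuations, to finding random divisions of the goods that are acceptable to one agent at a time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Dividing indivisible goods among agents with different preferences is a basic problem in economics and computer science. The two classical standards of fairness, envy-freeness and proportionality, cannot always be met when goods cannot be split. Each has therefore given rise to a family of relaxations.

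Envy-freeness was relaxed to \emph{EF1} \cite{LMMS,Budish} and to the stronger \emph{EFX} \cite{CKMPSW,PR}. (Section~\ref{sec:notions} defines all the notions we use.) Complete EF1 allocations always exist. The existence of complete EFX allocations is open for additive valuations, but they do exist once a few goods may be left unallocated \cite{CKMS}.

Proportionality was relaxed to the \emph{maximin share} (MMS) \cite{Budish}, which is itself infeasible \cite{KPW}. Budish's ordinal relaxation lets each of the $n$ agents compute her share as if there were $d>n$ agents. A sequence of papers lowered $d$ from $2n-2$ to $4\ceil{n/3}$ \cite{AS,HSS,AGST}, and Ezra and Garbuz \cite{EG} recently reached $d=n+o(n)$.

Garg and Sharma \cite{GS} mapped the implications among 22 fairness notions. In their hierarchy, EFX does not imply MMS and MMS does not imply EF1. The two families thus protect agents against different kinds of unfairness, and we would like a single allocation to offer both protections. The hierarchy cannot supply one, so a separate existence theorem is needed. To our knowledge, every such theorem so far gives up a constant factor in the share. This leads to the following question.

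\begin{quote}
\emph{Is a constant-factor loss in the share an unavoidable price of EF1 or EFX?}
\end{quote}

We show that for ordinal shares it is not.

\subsection{Our Contributions}

Our main result (Theorem~\ref{thm:main}) concerns any sufficiently large number $n$ of agents with additive valuations. It gives a partial EFX allocation in which every agent receives her 1-out-of-$d$ maximin share, for
\[ d=n+O\!\left(\frac{n}{(\log n)^{1/4}}\right). \]
There is no restriction on the number of goods or on how the agents rank them. We prove the strongest common form of EFX, in which goods of value zero may also be removed, and we meet the AnyPrice share, which is at least the maximin share. The allocation can be turned into a complete EF1 allocation, or into an EFX allocation with fewer than $n$ unallocated goods, without making anyone worse off (Corollary~\ref{cor:complete}). Since $d\le n$ is infeasible even without envy constraints, the leading term is optimal.

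The main result follows from a reduction that holds for all monotone valuations (Theorem~\ref{thm:reduction}). Suppose the goods are split into many lots, and each agent \emph{on her own} can divide each lot at random into bundles that she accepts. If there are slightly more bundles than agents, and the random divisions are sufficiently spread out, then one EFX allocation is acceptable to everybody. We then construct such divisions for additive valuations (Theorem~\ref{thm:smooth}).

The result is an asymptotic existence theorem. It improves on earlier bounds only for very large $n$, and the proof uses Brouwer's theorem, so it does not give a polynomial-time algorithm.

\subsection{Related Work}
\label{sec:related}

Simultaneous guarantees were first studied for multiplicative approximations of MMS. Amanatidis, Markakis, and Ntokos \cite{AMN} combined $0.618$-EFX with $0.553$-MMS, and Chaudhury et al.\ \cite{CKMS} combined partial EFX with $1/2$-MMS. Akrami and Rathi \cite{AR} obtained $2/3$-MMS together with partial EFX or complete EF1. Feige \cite{Feige} obtained partial EFX together with the residual maximin share.

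The closest work to ours concerns ordinal shares. Akrami and Reichert \cite{ARe} treated \emph{ordered} instances, where all agents rank the goods identically, and \emph{top-$n$} instances, where they agree on the set of the $n$ best goods. Their bounds are $d=\ceil{3n/2}$ and $d=4\ceil{n/3}$ (see Table~\ref{tab:results}). Hosseini and Pathak \cite{HP} study EF1 with ordinal MMS for additive goods, where the relevant constant is the golden ratio.

Without envy constraints, Ezra and Garbuz \cite{EG} obtain $d=n+O(n^{2/3}(\log n)^{1/3})$, together with ex-ante proportionality. Their second-order term is smaller than ours. Multiplicative MMS guarantees for many agents are studied in \cite{FG,LLTWZ}.

Several of our ingredients are known. Removing goods from given bundles until an EFX matching appears is an idea of Caragiannis, Gravin, and Huang \cite{CGH}, and it is related to the minimal envied subsets of \cite{CKMS}. We express it as a stable matching problem \cite{GaleShapley,CK}. Lemma~\ref{lem:lipschitz} is a quantitative form of the classical fact that all stable matchings match the same participants \cite{MW}. Grouping goods by rank and shifting each group to the previous one comes from bin packing \cite{FL,KK}. The new step is the choice of dividers by a fixed point, together with the counting argument that makes this choice work for every agent at once.

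\subsection{Structure of the Paper}

Section~\ref{sec:prelims} sets up the model and Section~\ref{sec:notions} defines the fairness notions. Section~\ref{sec:summary} states our results. Section~\ref{sec:market} describes the matching market behind them and outlines the argument. Section~\ref{sec:conclusion} lists open problems. Appendices~\ref{app:stable}--\ref{app:main} contain the complete proofs.

\section{Preliminaries}
\label{sec:prelims}

For an integer $k\ge0$, write $[k]:=\{1,\ldots,k\}$. An instance has a set $[n]$ of equally-entitled agents, a finite set $M$ of goods, and a valuation $v_i:2^M\to\mathbb{R}_{\ge0}$ for each agent $i$, with $v_i(\emptyset)=0$. The valuation is \emph{monotone} if $S\subseteq T$ implies $v_i(S)\le v_i(T)$. It is \emph{additive} if $v_i(S)=\sum_{g\in S}v_i(g)$ for all $S$, where $v_i(g):=v_i(\{g\})$.

A \emph{partial allocation} is a tuple $A=(A_1,\ldots,A_n)$ of pairwise-disjoint subsets of $M$. Its \emph{pool} is $M\setminus\bigcup_iA_i$, and $A$ is \emph{complete} if the pool is empty. Given thresholds $\theta_1,\ldots,\theta_n$, we say that agent $i$ \emph{accepts} a set $S$ if $v_i(S)\ge\theta_i$.

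\section{Fairness Notions}
\label{sec:notions}

\subsection{Envy-Based Notions}

\begin{definition}[EF1, \cite{LMMS,Budish}]
A partial allocation $A$ is EF1 if for all agents $i\ne j$ with $A_j\neq\emptyset$, some $g\in A_j$ satisfies $v_i(A_i)\ge v_i(A_j\setminus\{g\})$.
\end{definition}

\begin{definition}[\EFXZ, \cite{CKMPSW,PR}]
A partial allocation $A$ is \EFXZ{} if for all agents $i\ne j$, every $g\in A_j$ satisfies $v_i(A_i)\ge v_i(A_j\setminus\{g\})$.
\end{definition}

For additive valuations, the original definition of EFX only considers goods with $v_i(g)>0$. Hence \EFXZ{} implies both EFX and EF1.

\subsection{Maximin Share and AnyPrice Share}

\begin{definition}[1-out-of-$d$ MMS, \cite{Budish}]
For an integer $d\ge1$, let $\MMS_i^d$ be the maximum of $\min_{k\in[d]}v_i(P_k)$ over all partitions $(P_1,\ldots,P_d)$ of $M$.
\end{definition}

We use the dual form of the AnyPrice share, which is equivalent to its definition by prices \cite{BEF}.

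\begin{definition}[APS, \cite{BEF}]
\label{def:aps}
For $w\in(0,1]$, let $\APS_i(w)$ be the largest $z$ for which there is a random set $S\subseteq M$ such that $v_i(S)\ge z$ always, and $\Pr[g\in S]\le w$ for every $g\in M$.
\end{definition}

A uniformly random part of a maximin partition shows that $\APS_i(1/d)\ge\MMS_i^d$.

The next example shows that the two families remain far apart when shares are relaxed ordinally. Its second half is from \cite{GS}.

\begin{example}
Let $n\ge3$ agents have the same additive valuation.
\begin{enumerate}[noitemsep]
\item There are $2n-2$ goods of value $1$ and $2n-2$ goods of value $1/(2n-2)$. Give all the small goods to agent 1 and two large goods to everyone else. This allocation is \EFXZ{}, but agent 1 gets value $1<\MMS_1^{2n-2}$.
\item There are $2n-1$ goods of value $1$. Give $n$ goods to agent 1 and one good to everyone else. Each agent $i$ gets at least $\MMS_i^n=1$, but the allocation is not EF1.
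\end{enumerate}
\end{example}

\section{Summary of Results}
\label{sec:summary}

\subsection{Simultaneous Guarantees}

\begin{theorem}[\EFXZ{} + APS]
\label{thm:main}
There is an absolute constant $n_0$ such that the following holds for all integers $n\ge n_0$ and
\[ d\ge n+\frac{12n}{(\ln n)^{1/4}}. \]
Every instance with $n$ agents and additive valuations has an \EFXZ{} partial allocation $A$ such that $v_i(A_i)\ge\APS_i(1/d)\ge\MMS_i^d$ for every agent $i$.
\end{theorem}

\begin{corollary}[allocating the pool]
\label{cor:complete}
Under the hypotheses of Theorem~\ref{thm:main}, each of the following exists and gives every agent $i$ value at least $\APS_i(1/d)$:
\begin{enumerate}[noitemsep]
\item a complete EF1 allocation;
\item an \EFXZ{} partial allocation whose pool has fewer than $n$ goods, and in which no agent prefers the pool to her own bundle.
\end{enumerate}
\end{corollary}

Both statements are proved in Appendix~\ref{app:main}. Table~\ref{tab:results} compares them with earlier bounds.

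\begin{table}[htb]
\centering
\caption{Envy guarantees compatible with 1-out-of-$d$ MMS for additive goods. See Section~\ref{sec:related} for \cite{HP}.}
\label{tab:results}
\small
\begin{tabular}{lllll}
\toprule
envy guarantee & allocation & instances & $d$ & \\
\midrule
none & complete & all & $n+O(n^{2/3}(\log n)^{1/3})$ & \cite{EG}\\
\midrule
EFX & complete & ordered & $\ceil{3n/2}$ & \cite{ARe}\\
EF1 & complete & ordered & $4\ceil{n/3}$ & \cite{ARe}\\
EFX & partial & top-$n$ & $\ceil{3n/2}$ & \cite{ARe}\\
EF1 & complete & top-$n$ & $\ceil{3n/2}$ & \cite{ARe}\\
\midrule
EFX & pool of fewer than $n$ goods & all & $n+O(n/(\log n)^{1/4})$ & \textbf{new}\\
EF1 & complete & all & $n+O(n/(\log n)^{1/4})$ & \textbf{new}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Smooth Divisions}

Theorem~\ref{thm:main} is the combination of two results, which are linked by the following definition.

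\begin{definition}[divisible lot]
\label{def:lot}
Fix thresholds $\theta_1,\ldots,\theta_n$. A set $L\subseteq M$ is a \emph{$(b,\eps,\Lambda)$-divisible lot} if there is a function $\nu:2^L\to\mathbb{R}_{\ge0}$ with $\sum_{S\subseteq L}\nu(S)\le\Lambda$ and the following property. Every agent $i$ has a random tuple $(B_1,\ldots,B_b)$ of pairwise-disjoint subsets of $L$, called her \emph{division} of $L$, such that for all $k\in[b]$:
\begin{enumerate}[noitemsep,label=(D\arabic*)]
\item $\Pr[v_i(B_k)<\theta_i]\le\eps$;
\item $\Pr[B_k=S]\le\nu(S)$ for every $S\subseteq L$.
\end{enumerate}
\end{definition}

Condition (D1) involves only the divider's own valuation. The point of (D2) is that $\nu$ is the same for all agents, so their divisions must overlap substantially when $\Lambda$ is small. Neither condition mentions envy.

\begin{theorem}[divisible lots $\Longrightarrow$ \EFXZ]
\label{thm:reduction}
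Consider $n$ agents with monotone valuations and thresholds $\theta_1,\ldots,\theta_n$. Let $\eps>0$, and let $L_1,\ldots,L_s$ be pairwise-disjoint $(b,\eps,\Lambda)$-divisible lots. Put $\Delta:=(1-2\eps)sb-n$. If
\[ \Delta>0\qquad\text{and}\qquad\left(\frac{\eps\Delta}{\Lambda}\right)^2>8sb^2\ln n, \]
then there is an \EFXZ{} partial allocation in which every agent accepts her bundle.
\end{theorem}

\begin{theorem}[additive valuations have divisible lots]
\label{thm:smooth}
Let $n$ be larger than an absolute constant, and put
\[ \eps:=(\ln n)^{-1/4},\qquad s:=\ceil{\sqrt n\,},\qquad b:=\ceil{(1+4\eps)n/s}. \]
Consider $n$ agents with additive valuations and thresholds $\theta_i:=\APS_i(1/d)$, where $d\ge(1+12\eps)n$. Then $M$ can be partitioned into $s$ lots, each of which is $(b,\eps,n^{1/8})$-divisible.
\end{theorem}

We prove Theorem~\ref{thm:reduction} in Appendix~\ref{app:reduction} and Theorem~\ref{thm:smooth} in Appendix~\ref{app:smooth}.

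\section{The Matching Market}
\label{sec:market}

Fix thresholds $\theta_1,\ldots,\theta_n$. A \emph{family} $\Bcal$ is a finite collection of pairwise-disjoint bundles with distinct labels. Two labelled bundles are regarded as equal when both their labels and their goods agree. A \emph{contract} is a triple $(i,B,S)$, where $i$ is an agent, $B\in\Bcal$, and $S$ is a subset of $B$ that $i$ accepts. Under this contract, $i$ receives $S$ and the goods in $B\setminus S$ go to the pool.

Agents and bundles both rank their contracts:
\begin{itemize}[noitemsep]
\item agent $i$ prefers contracts with a larger value $v_i(S)$;
\item bundle $B$ prefers contracts with a smaller cardinality $|S|$.
\end{itemize}
Ties are broken by a fixed linear order on all possible triples, which does not depend on $\Bcal$. Everyone prefers any contract to having none.

A \emph{matching} is a set of contracts in which each agent and each bundle appears at most once. A contract outside the matching \emph{blocks} it if both its agent and its bundle prefer it to what they have in the matching. A matching is \emph{stable} if no contract blocks it. A bundle that appears in no contract of the matching is \emph{free}.

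Stability rules out violations of \EFXZ{}. If agent $i$ envied a proper subset of another agent's goods, that subset would give a blocking contract. It therefore suffices to find a family whose stable matching includes every agent. This is the difficult part, because a bundle prepared for one agent can be taken in reduced form by another.

Instead of repairing such losses one at a time, we choose the whole family at once. Each lot is divided by a random agent, drawn from a distribution $x$. Let $Z_i$ be the number of free bundles that agent $i$ accepts. If $Z_i>0$, then $i$ is matched. The argument has three steps.
\begin{enumerate}
\item By Brouwer's theorem, we can choose $x$ so that the dividers are the agents for whom $\E Z_i$ is smallest.
\item There are more bundles than agents, so many bundles are free. By (D2), most bundles are accepted by a noticeable fraction of the dividers. Hence $\E Z_i$ is large for an average divider and, by step 1, for every agent.
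\item Changing the division of one lot can change many contracts, but it changes the set of free bundles very little. Hence each $Z_i$ is concentrated, and all of them are positive simultaneously.
\end{enumerate}

\section{Conclusion and Open Problems}
\label{sec:conclusion}

For many agents with additive valuations, EFX with a small pool and complete EF1 are both compatible with an asymptotically optimal ordinal share. We leave the following questions open.
\begin{enumerate}
\item How small can $d-n$ be under EF1 or EFX? Is $d=n+O(n^{1-c})$ possible for some $c>0$? Our bound is limited by $\Lambda$, which is exponential in a power of $1/\eps$.
\item Is EF1 compatible with a $1-o(1)$ \emph{fraction} of $\MMS_i^n$? Our proof needs spare bundles, and lowering the thresholds slightly does not always create any.
\item For fixed $\delta>0$, can an EF1 allocation that gives 1-out-of-$\ceil{(1+\delta)n}$ MMS be computed in polynomial time?
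\item Does an analogous theorem hold for chores? Discarding items, which drives our market, is not allowed there.
\end{enumerate}

\appendix

\section{Properties of Stable Matchings}
\label{app:stable}

Throughout this appendix, the valuations and thresholds are fixed.

\begin{lemma}[existence, \cite{GaleShapley,CK}]
Every family has a stable matching.
\end{lemma}
\begin{proof}
Run deferred acceptance. While some agent has no contract on hold and has a contract that has not been rejected, she offers her best such contract. Its bundle holds the best offer it has received and rejects the other one, if any. Each contract is offered at most once, so the process ends.

Suppose an agent prefers a contract to her final outcome. Then she offered it and it was rejected. A bundle's held contract only improves, so that bundle ends with a contract it prefers. Hence no contract blocks.
\end{proof}

\begin{lemma}[stability $\Longrightarrow$ \EFXZ]
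\label{lem:efx}
Let $\mu$ be a stable matching for a family $\Bcal$.
\begin{enumerate}[noitemsep]
\item If agent $i$ accepts some free bundle, then $i$ is matched.
\item If every agent $i$ has a contract $(i,B_i,A_i)\in\mu$, then $A$ is an \EFXZ{} partial allocation in which every agent accepts her bundle.
\end{enumerate}
\end{lemma}
\begin{proof}
If $i$ is unmatched and accepts a free bundle $B$, then $(i,B,B)$ blocks $\mu$. This proves the first claim.

For the second, the sets $A_i$ are disjoint because the bundles $B_i$ are, and $v_i(A_i)\ge\theta_i$ by the definition of a contract. Suppose $v_i(A_j\setminus\{g\})>v_i(A_i)$ for some $j\ne i$ and $g\in A_j$. Then $(i,B_j,A_j\setminus\{g\})$ is a contract. Agent $i$ prefers it to her own contract, and $B_j$ prefers it to $(j,B_j,A_j)$ because it has fewer goods. So it blocks $\mu$, a contradiction.
\end{proof}

\begin{lemma}[free bundles change slowly]
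\label{lem:lipschitz}
Let $\mu$ and $\mu'$ be stable matchings for families $\Bcal$ and $\Bcal'$, respectively. At most $|\Bcal\triangle\Bcal'|$ bundles of $\Bcal\cap\Bcal'$ are free in exactly one of $\mu$ and $\mu'$.
\end{lemma}
\begin{proof}
View the contracts in $\mu\triangle\mu'$ as edges of a bipartite multigraph on agents and bundles. Every vertex has degree at most 2, so the components are alternating paths and cycles.

Let $u_0\in\Bcal\cap\Bcal'$ be free in exactly one matching. It has degree 1, so it starts a maximal path $u_0,e_1,u_1,\ldots,e_t,u_t$. We claim that $u_t$ is a bundle of $\Bcal\triangle\Bcal'$.

Suppose not. An interior bundle of the path is matched in both $\mu$ and $\mu'$, so it belongs to both families. Thus every $e_r$ is a contract in both markets. Let $\mu_r$ be the one of the two matchings that does \emph{not} contain $e_r$. We show by induction that $u_{r-1}$ prefers $e_r$ to what it has in $\mu_r$.

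This holds for $r=1$, since $u_0$ is free in $\mu_1$. Suppose it holds for $r$. Since $e_r$ does not block $\mu_r$, vertex $u_r$ has a contract in $\mu_r$ that it prefers to $e_r$. This contract lies in $\mu\triangle\mu'$, so $r<t$ and the contract is $e_{r+1}$. In $\mu_{r+1}$, vertex $u_r$ has $e_r$, so the statement holds for $r+1$. The induction gives $r<t$ for every $r\le t$, which is impossible. This proves the claim.

Different choices of $u_0$ therefore lie on different paths, each of which ends in its own element of $\Bcal\triangle\Bcal'$.
\end{proof}

Taking $\Bcal=\Bcal'$ shows that all stable matchings for a family have the same free bundles. We may therefore define $Z_i(\Bcal)$ as the number of free bundles of $\Bcal$ that agent $i$ accepts. A bundle counted by only one of $Z_i(\Bcal)$ and $Z_i(\Bcal')$ either lies in $\Bcal\triangle\Bcal'$ or is counted in Lemma~\ref{lem:lipschitz}. Hence
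\begin{equation}
\label{eq:lipschitz}
|Z_i(\Bcal)-Z_i(\Bcal')|\le2\,|\Bcal\triangle\Bcal'|.
\end{equation}

\section{From Divisible Lots to EFX}
\label{app:reduction}

Assume the hypotheses of Theorem~\ref{thm:reduction}. Let $\nu_a$ be the function that Definition~\ref{def:lot} provides for lot $L_a$. Let $X$ be the simplex of probability distributions on $[n]$.

For $x\in X$, generate a random family $\Bcal$ as follows. Independently for each $a\in[s]$, draw a divider $i_a$ from $x$, and then draw her division $(B_{a,1},\ldots,B_{a,b})$ of $L_a$. The family consists of the $sb$ bundles $B_{a,k}$, labelled by the pairs $(a,k)$. Write $z_i(x):=\E Z_i(\Bcal)$.

\begin{lemma}[choosing the dividers]
\label{lem:fixed}
There is $x\in X$ such that $z_j(x)\ge\sum_{i=1}^nx_iz_i(x)$ for every agent $j$.
\end{lemma}
\begin{proof}
Conditioning on $(i_1,\ldots,i_s)$ shows that each $z_i$ is a polynomial in $x$. Hence the map that sends $x$ to the Euclidean projection of $x-z(x)$ onto $X$ is continuous. By Brouwer's theorem it has a fixed point $x$. The optimality condition for the projection gives $\langle z(x),y-x\rangle\ge0$ for all $y\in X$. Take $y$ to be the $j$-th unit vector.
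\end{proof}

\begin{lemma}[dividers accept many free bundles]
\label{lem:popular}
For every $x\in X$, we have $\sum_{i=1}^nx_iz_i(x)\ge\eps\Delta/\Lambda$.
\end{lemma}
\begin{proof}
Define the \emph{popularity} of a set $S$ as
\[ \pop(S):=\sum_{i:\,v_i(S)\ge\theta_i}x_i. \]
Put $\eta:=\eps/\Lambda$, and call $S$ \emph{unpopular} if $\pop(S)<\eta$.

Fix $a$ and $k$, and condition on the divider $i$ of lot $L_a$. By (D1), she rejects $B_{a,k}$ with probability at most $\eps$. Applying (D2) to the sets that she accepts gives
\begin{align*}
\Pr[B_{a,k}\text{ is unpopular}]
&\le\sum_{i=1}^nx_i\Bigg(\eps+\sum_{\substack{S\subseteq L_a\text{ unpopular}\\v_i(S)\ge\theta_i}}\nu_a(S)\Bigg)\\
&=\eps+\sum_{S\subseteq L_a\text{ unpopular}}\nu_a(S)\pop(S)
\;\le\;\eps+\eta\Lambda=2\eps.
\end{align*}

At least $sb-n$ bundles are always free, and in expectation at most $2\eps sb$ bundles are unpopular. So the expected number of free bundles with popularity at least $\eta$ is at least $\Delta$. Therefore
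\[ \sum_{i=1}^nx_iz_i(x)=\E\sum_{B\in\Bcal\text{ free}}\pop(B)\ge\eta\Delta.\qedhere \]
\end{proof}

We use McDiarmid's inequality \cite{McD}. Let $Z$ be a function of $s$ independent random variables, and suppose that changing one variable changes $Z$ by at most $c$. Then $\Pr[Z\le\E Z-t]\le\exp(-2t^2/(sc^2))$ for all $t>0$.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Take $x$ from Lemma~\ref{lem:fixed}, and put $t:=\eps\Delta/\Lambda$. By Lemma~\ref{lem:popular}, $\E Z_j(\Bcal)\ge t$ for every agent $j$.

The divisions of the $s$ lots are independent. Changing one of them gives a family $\Bcal'$ with $|\Bcal\triangle\Bcal'|\le2b$, so by \eqref{eq:lipschitz} it changes $Z_j$ by at most $4b$. Hence
\[ \Pr[Z_j(\Bcal)=0]\le\exp\left(-\frac{t^2}{8sb^2}\right)<\frac1n. \]
By the union bound, some family has $Z_j(\Bcal)>0$ for all $j$. By Lemma~\ref{lem:efx}, a stable matching for this family matches every agent and gives the required allocation.
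\end{proof}

\section{Divisible Lots for Additive Valuations}
\label{app:smooth}

This appendix proves Theorem~\ref{thm:smooth}, with $\eps$, $s$, $b$, $d$, and $\theta_i$ as in its statement. All inequalities are for $n$ larger than an absolute constant. In particular, $\eps\le1/100$.

Each agent groups her best goods into blocks by rank. She then imitates $b$ acceptable sets inside a lot, replacing their goods by random goods from better blocks. The goods outside the blocks are distributed independently. A few extra goods from the last block cover the resulting fluctuations.

We use the following Chernoff bounds \cite{DP}. Let $Y$ be a sum of independent random variables with values in $[0,\tau]$, and let $\lambda:=\E Y$. If $\tau\lambda>0$, then
\[ \Pr[Y\le\lambda-y]\le e^{-y^2/(2\tau\lambda)}\quad(y>0),\qquad\qquad\Pr[Y\ge2\lambda]\le e^{-\lambda/(3\tau)}. \]
For $\ell>0$, the number $y:=\eps\lambda+\tau\ell/(2\eps)$ satisfies $y^2\ge2\tau\lambda\ell$. Hence
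\begin{equation}
\label{eq:chernoff}
\Pr\left[Y<(1-\eps)\lambda-\frac{\tau\ell}{2\eps}\right]\le e^{-\ell}.
\end{equation}
This also holds trivially when $\tau\lambda=0$.

\subsection{Blocks and Lots}

Put
\[ q:=\ceil{\eps^{-1}\ln(1/\eps)},\qquad g_c:=\ceil{(1+\eps)^c\eps n}\quad(c=0,1,2,\ldots). \]
Let $H$ be the least integer with $g_H\ge2qn$, and put
\[ T:=g_0+\cdots+g_H,\qquad K:=\frac{T}{\eps n}. \]
Since $\eps g_c\ge\eps^2n\ge1$, we have
\begin{equation}
\label{eq:growth}
g_{c+1}\le(1+\eps)g_c+1\le(1+2\eps)g_c.
\end{equation}
Thus $g_H\le4qn$ and $H=O(\eps^{-1}\log(1/\eps))$. Summing the geometric series gives $T=O(qn/\eps)$, so
\begin{equation}
\label{eq:K}
q\le K=O(\eps^{-3}\log(1/\eps)).
\end{equation}
Since $s(H+3)\le\eps n$, we also have
\begin{equation}
\label{eq:sb}
n\le sb\le s(b+H+2)\le(1+5\eps)n,\qquad\sqrt n/2\le b\le2\sqrt n.
\end{equation}

We may assume $|M|\ge T$, by adding goods of value zero to everyone. They do not change the thresholds. Deleting them afterwards from the lots and bundles preserves (D1), and it preserves (D2) if $\nu$ is replaced by its image under this deletion.

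Each agent $i$ sorts the goods by non-increasing value, breaking ties arbitrarily. Her first $g_0$ goods form the \emph{block} $G_{i,0}$, the next $g_1$ form $G_{i,1}$, and so on up to $G_{i,H}$. The remaining goods form her \emph{tail} $R_i$. Let $\tau_i:=\min_{g\in G_{i,H}}v_i(g)$. Every good in $R_i$ has value at most $\tau_i$ to her.

\begin{lemma}[lots]
\label{lem:lots}
There is a partition $(L_1,\ldots,L_s)$ of $M$ such that for all $i\in[n]$ and $a\in[s]$:
\begin{enumerate}[noitemsep,label=(L\arabic*)]
\item $(1-\eps)g_c/s\le|G_{i,c}\cap L_a|\le2g_c/s$ for $0\le c\le H$;
\item $v_i(R_i\cap L_a)\ge(1-\eps)v_i(R_i)/s-\tau_i(\ln n)/\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put each good into a uniformly random lot, independently. The count in (L1) has mean $g_c/s\ge\eps\sqrt n/2$. So (L1) fails for a given triple $(i,a,c)$ with probability at most $2\exp(-\eps^3\sqrt n/6)$. By \eqref{eq:chernoff} with $\ell=2\ln n$, (L2) fails for a given pair $(i,a)$ with probability at most $n^{-2}$. There are $ns(H+1)$ triples and $ns$ pairs, so the total failure probability tends to 0.
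\end{proof}

\subsection{Templates}

Fix an agent $i$ for the rest of this appendix, and drop the subscript $i$. For $S\subseteq M$, put $t(S):=v(S\cap R)/v(R)$, or $t(S):=0$ if $v(R)=0$. In both cases, $v(S\cap R)=t(S)v(R)$. Call $S$ \emph{admissible} if
\[ v(S)\ge\theta,\qquad S\cap G_0=\emptyset,\qquad|S\setminus R|\le K,\qquad t(S)\le\frac1{\eps n}. \]

\begin{lemma}[templates]
\label{lem:templates}
There are admissible sets $S_1,\ldots,S_b$, not necessarily disjoint or distinct, such that
\[ \sum_{k=1}^b|S_k\cap G_c|\le\frac{(1-3\eps)g_c}{s}\quad(1\le c\le H),\qquad\sum_{k=1}^bt(S_k)\le\frac{1-3\eps}{s}. \]
\end{lemma}
\begin{proof}
By Definition~\ref{def:aps}, there is a random set $S$ with $v(S)\ge\theta$ that contains each good with probability at most $w_0:=1/((1+12\eps)n)$. We have
\[ \Pr[S\cap G_0\ne\emptyset]\le g_0w_0\le\eps,\qquad\E|S\setminus R|\le T/n=\eps K,\qquad\E t(S)\le1/n. \]
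By Markov's inequality and the union bound, $S$ is admissible with probability at least $1-3\eps$. Conditioned on this event, it contains each good with probability at most $w:=w_0/(1-3\eps)$.

Put $b':=b+H+2$. By \eqref{eq:sb} and $\eps\le1/100$,
\[ b'w\le\frac{1+5\eps}{(1+12\eps)(1-3\eps)s}\le\frac{1-3\eps}{s}. \]
Let $\Scal$ be the collection of admissible sets. Multiplying the conditional distribution by $b'$ gives a vector $y\in\mathbb{R}_{\ge0}^{\Scal}$ with
\[ \sum_Sy_S=b',\qquad\sum_Sy_S|S\cap G_c|\le\frac{(1-3\eps)g_c}{s}\quad(1\le c\le H),\qquad\sum_Sy_St(S)\le\frac{1-3\eps}{s}. \]
These $H+2$ constraints and non-negativity define a non-empty polytope. Any vertex $y$ of it has at most $H+2$ positive coordinates, so $\sum_S\floor{y_S}\ge b$. Take $\floor{y_S}$ copies of each $S$ and keep $b$ of them.
\end{proof}

\subsection{The Division}

Fix a lot $L=L_a$ from Lemma~\ref{lem:lots} and templates $S_1,\ldots,S_b$ from Lemma~\ref{lem:templates}. Put $h_c:=|G_c\cap L|$. For $k\in[b]$, define
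\[ \kappa_{k,c}:=|S_k\cap G_{c+1}|\quad(0\le c<H),\qquad\kappa_{k,H}:=q. \]
Let $p_k$ be the smallest positive integer multiple of $\eps/b$ that is at least $s\,t(S_k)/(1-\eps)^2$.

The agent's division $(B_1,\ldots,B_b)$ of $L$ is made by the following independent random choices.
\begin{enumerate}
\item For each $0\le c\le H$, list $G_c\cap L$ in uniformly random order. Give the first $\kappa_{1,c}$ goods to $B_1$, the next $\kappa_{2,c}$ goods to $B_2$, and so on.
\item Put each good of $R\cap L$ into at most one bundle, choosing $B_k$ with probability $p_k$.
\end{enumerate}

We first check that this is well defined. For $c<H$, Lemma~\ref{lem:templates}, \eqref{eq:growth}, and (L1) give
\[ \sum_k\kappa_{k,c}\le\frac{(1-3\eps)(1+2\eps)g_c}{s}\le\frac{(1-\eps)g_c}{s}\le h_c. \]
For $c=H$, \eqref{eq:sb} and $g_H\ge2qn$ give $qb\le(1-\eps)g_H/s\le h_H$. Finally,
\[ \sum_kp_k\le\frac{1-3\eps}{(1-\eps)^2}+\eps\le1. \]

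Admissibility and \eqref{eq:sb} also give
\begin{equation}
\label{eq:p}
\frac{\eps}{b}\le p_k\le\frac{s}{(1-\eps)^2\eps n}+\frac{\eps}{b}\le\frac{3}{\eps b}.
\end{equation}
Since $b\ge\sqrt n/2$, it follows that $p_k\le1/2$ and $p_k(\ln n)/\eps\le1$.

\begin{lemma}[condition (D1)]
\label{lem:D1}
For every $k\in[b]$, we have $\Pr[v(B_k)<\theta]\le\eps$.
\end{lemma}
\begin{proof}
The template $S_k$ avoids $G_0$. For each of its goods in $G_{c+1}$, where $0\le c<H$, bundle $B_k$ receives a good from $G_c$, which is at least as valuable. It also receives $q$ goods from $G_H$. Hence, always,
\[ v(B_k\setminus R)\ge v(S_k\setminus R)+q\tau. \]

The value $Y:=v(B_k\cap R)$ is a sum of independent random variables in $[0,\tau]$. By (L2) and the choice of $p_k$,
\[ \E Y=p_kv(R\cap L)\ge\frac{t(S_k)v(R)}{1-\eps}-\frac{p_k\tau\ln n}{\eps}\ge\frac{v(S_k\cap R)}{1-\eps}-\tau. \]
Apply \eqref{eq:chernoff} with $\ell=\ln(1/\eps)$. With probability at least $1-\eps$,
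\[ Y\ge v(S_k\cap R)-\tau-q\tau/2\ge v(S_k\cap R)-q\tau. \]
In that event, $v(B_k)\ge v(S_k)\ge\theta$.
\end{proof}

It remains to define $\nu$. For $p\in(0,1)$, let $\pi_p(S):=p^{|S|}(1-p)^{|L\setminus S|}$ be the product distribution on subsets of $L$. Put
\[ P:=\{j\eps/b:j\in\mathbb{Z},\ 1\le j\le3/\eps^2\},\qquad\beta_0:=\left(\frac{\eps^2}{4K}\right)^{2K}e^{-12K},\qquad\nu:=\frac1{\beta_0}\sum_{p\in P}\pi_p. \]
This function depends on $L$ and $n$, but not on the agent.

\begin{lemma}[condition (D2)]
\label{lem:D2}
We have $\Pr[B_k=S]\le\nu(S)$ for all $k\in[b]$ and $S\subseteq L$. Moreover, $\sum_{S\subseteq L}\nu(S)\le n^{1/8}$.
\end{lemma}
\begin{proof}
Fix $k$, and write $p:=p_k$ and $\kappa_c:=\kappa_{k,c}$. By \eqref{eq:p}, $p\in P$.

For each $c$, the set $B_k\cap G_c$ is a uniformly random $\kappa_c$-subset of $G_c\cap L$. Each good of $R\cap L$ lies in $B_k$ with probability $p$, and all these choices are independent. Thus the law of $B_k$ is exactly $\pi_p$ conditioned on the event that $|S\cap G_c|=\kappa_c$ for all $0\le c\le H$. Under $\pi_p$, this event has probability
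\[ \beta:=\prod_{c=0}^H\binom{h_c}{\kappa_c}p^{\kappa_c}(1-p)^{h_c-\kappa_c}. \]
So $\Pr[B_k=S]\le\pi_p(S)/\beta$, and for the first claim it suffices to prove $\beta\ge\beta_0$.

By admissibility and \eqref{eq:K}, $\sum_c\kappa_c\le K+q\le2K$. By (L1), \eqref{eq:p}, and \eqref{eq:sb},
\[ h_cp\ge\frac{(1-\eps)\eps n}{s}\cdot\frac{\eps}{b}\ge\frac{\eps^2}{2}. \]
Using $\binom h\kappa\ge(h/\kappa)^\kappa$ for $1\le\kappa\le h$, we obtain
\[ \prod_{c=0}^H\binom{h_c}{\kappa_c}p^{\kappa_c}\ge\left(\frac{\eps^2}{4K}\right)^{2K}. \]
Next, $1-p\ge e^{-2p}$ because $p\le1/2$, and $\sum_ch_c\le2T/s$ by (L1). Hence
\[ \prod_{c=0}^H(1-p)^{h_c-\kappa_c}\ge\exp\left(-\frac{4pT}{s}\right)\ge\exp\left(-\frac{12T}{\eps sb}\right)\ge e^{-12K}. \]
This proves $\beta\ge\beta_0$.

The total mass of $\nu$ is at most $3/(\eps^2\beta_0)$. By \eqref{eq:K}, the logarithm of this quantity is
\[ O\big(K\log(K/\eps)\big)=O\big(\eps^{-3}\log^2(1/\eps)\big)=O\big((\ln n)^{3/4}(\ln\ln n)^2\big), \]
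which is at most $(\ln n)/8$ for large $n$.
\end{proof}

Lemmas~\ref{lem:D1} and~\ref{lem:D2} apply to every agent and every lot of Lemma~\ref{lem:lots}. This proves Theorem~\ref{thm:smooth}.

\section{Proofs of the Simultaneous Guarantees}
\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the lots from Theorem~\ref{thm:smooth}, with $\Lambda=n^{1/8}$. We verify the hypotheses of Theorem~\ref{thm:reduction}. Since $sb\ge(1+4\eps)n$ and $\eps\le1/8$,
\[ \Delta\ge(1-2\eps)(1+4\eps)n-n\ge\eps n. \]
Together with \eqref{eq:sb}, this gives
\[ \left(\frac{\eps\Delta}{\Lambda}\right)^2\ge\eps^4n^{7/4}=\frac{n^{7/4}}{\ln n},\qquad\qquad8sb^2\ln n\le32n^{3/2}\ln n. \]
The first quantity exceeds the second for large $n$. Theorem~\ref{thm:reduction} now gives an \EFXZ{} partial allocation with $v_i(A_i)\ge\APS_i(1/d)$ for all $i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
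Start from the allocation of Theorem~\ref{thm:main}, which is in particular EF1.

For the first part, use envy-cycle elimination \cite{LMMS}. While the envy graph has a cycle, pass the bundles along it so that each agent on the cycle gets the bundle she envies. Once the graph is acyclic, give a good from the pool to an agent whom nobody envies. Repeat until the pool is empty. Both operations preserve EF1, and neither lowers any agent's value.

For the second part, we use the following result of Chaudhury et al.\ \cite{CKMS}. For monotone valuations, their update rules transform any \EFXZ{} partial allocation $A$ into an \EFXZ{} partial allocation $A'$ with pool $Q$ such that $|Q|<n$ and
\[ v_i(A'_i)\ge\max\{v_i(A_i),v_i(Q)\}\quad\text{for every agent }i. \]
Apply it to the allocation of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
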